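\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{2pt}

\title[Central regions and rapid mixing of flips]{Central regions and
rapid mixing of flips in polygon dissections of types A, B and D}
\author{Claude}
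\date{Autonomous unpublished manuscript}

\keywords{Associahedron, cluster complex, Dynkin type D, flip,
$k$-angulation, logarithmic Sobolev inequality, mixing time}
\subjclass[2020]{05C81, 05E45, 13F60, 60J10}

\begin{abstract}
We prove that for every fixed $k$ the flip walk on the $k$-angulations
of a convex polygon with $n$ cells mixes in $n^{5/2}(\log n)^{O(1)}$
steps. For $k\ge4$ the previous bound was quasi-polynomial. We obtain
the same estimate for the associahedra of types $B$ and $D$, where the
previous exponents were $3$ and $13$. The proof cuts a dissection into
a central region and pieces of type $A$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The flip is the basic local move on dissections of a polygon: one
erases a diagonal and draws another one in the hole. For
triangulations it is the rotation of binary trees and the mutation of
clusters of Dynkin type $A$. Symmetric triangulations give the clusters
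of types $B$ and $D$ by work of Fomin and Zelevinsky \cite{FZ}, and
dissections into $(m+2)$-gons give the generalized cluster complexes of
Fomin and Reading \cite{FR}. In each setting, random flips form a
natural Markov chain, the \emph{flip walk}, and one would like to know
how quickly it approaches the uniform distribution.

For triangulations this question has a long history. Molloy, Reed and
Steiger \cite{MRS} showed that the mixing time is polynomial and at
least of order $n^{3/2}$. The upper bound was lowered to $O(n^5\log n)$
by McShine and Tetali \cite{MT}, to $O(n^3\log^3n)$ by Eppstein and
Frishberg \cite{EF}, and recently to $n^2(\log n)^{O(1)}$ by Alev,
Frishberg, Sarantis and Tetali \cite{AFST}.

Much less is known beyond triangulations. The flows of \cite{EF}, on
which \cite{AFST} builds, use that any two triangles on a given edge
are related by a flip. This fails for larger cells. For $k$-angulations
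with $k\ge4$, Eppstein and Frishberg obtained the bound
$n^{O(k\log n)}$, and to our knowledge it has remained open whether the
walk mixes in polynomial time. Our first main result answers this
question. We write $k=m+2$; the relaxation time $\trel$ and the mixing
time $\tmix$ are recalled in Section \ref{sec:inequalities}.

\begin{Theorem}
\label{thm:A}
For fixed $m\ge1$, the flip walk on the $(m+2)$-angulations of a convex
$(mn+2)$-gon satisfies
\begin{equation}
\label{eq:main}
 \trel=O\big(n^{5/2}(\log n)^{7/2}\big),\qquad
 \tmix=O\big(n^{5/2}(\log n)^{11/2}\big).
\end{equation}
Moreover, $\trel\le Cm^2n^6$ for all $m\ge1$ and $n\ge2$, with an
absolute constant $C$.
\end{Theorem}

For the associahedra of types $B$ and $D$, Chang, Defant and Frishberg
\cite{CDF} proved mixing time bounds of $O(n^3\log^3n)$ and
$O(n^{13}\log^2n)$, respectively. Our second main result improves both.

\begin{Theorem}
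\label{thm:BD}
The bounds \eqref{eq:main} also hold for the flip walk on
\begin{enumerate}
\item[(a)] the centrally symmetric $(m+2)$-angulations of a
$(2mn+2)$-gon, for fixed $m\ge1$; the case $m=1$ is the associahedron
of type $B_n$;
\item[(b)] the clusters of Dynkin type $D_n$.
\end{enumerate}
\end{Theorem}

As an application we lower the bound $O(n^8\log n)$ of Anand, Feng,
Freifeld, Guo, Jerrum and Wang \cite{AFFGJW} for flips of non-crossing
spanning trees to $n^{9/2}(\log n)^{O(1)}$, see Corollary
\ref{cor:trees}. We do not claim that the exponent $5/2$ is optimal.
For $m=1$, Theorem \ref{thm:A} is weaker than the result of
\cite{AFST}.

Our use of central regions resembles the way in which Holm, J{\o}rgensen and Rubey
\cite[Section 5]{HJR} count torsion pairs in cluster categories of type
$D$. They cut a diagram along uncrossed arcs into a central region and
independent pieces of type $A$, one of which carries a distinguished
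edge. We apply a similar decomposition to variance and entropy in place of
generating functions. The pieces are handled by induction, so only the
average of a function over all dissections with a given central region
has to be controlled. These averages are insensitive to very rare
dissections. This allows us to use paths of flips which are short for
typical dissections only.

The other ingredients also have precedents. Central triangles and cells
are used in \cite{MRS,EF}, and transport between conditioned measures
is the theme of \cite{AFST}. Flips are compared with local moves on
lattice paths in \cite{MT,AFFGJW}, whereas we use moves of unbounded
range. To control these we combine the martingale method of Lu and Yau
\cite{LY} with a coupling of stochastic covering type, as Hermon and
Salez \cite{HS} do for measures on the Boolean cube.

Here is the plan. Section \ref{sec:model} encodes dissections by
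integer vectors and shows that moving one unit of such a vector takes
few flips. Section \ref{sec:inequalities} collects the functional
inequalities which we need. Section \ref{sec:averages} contains the
main estimate, on averages over large classes. In Section
\ref{sec:mixing} we apply it to central regions and deduce the two
theorems.

\section{A combinatorial model for flip graphs of types A, B and D}
\label{sec:model}

In this section we describe the three families of graphs and a common
encoding of their vertices. Constants may depend on $m$ unless they are
called absolute.

\emph{Type $A$.} Let $N=mn+1$ and consider a convex polygon with
vertices $0,\dots,N$ and base edge $\{0,N\}$. For $n=0$ it degenerates
to an edge. An $(m+2)$-angulation has $n$ cells and, if $n\ge1$, has
$n-1$ diagonals. Erasing a diagonal creates a $(2m+2)$-gon, and a
\emph{flip} inserts one of the $m$ other diagonals joining opposite
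vertices of it. This defines a graph $\sA^m_n$, regular of degree
$m(n-1)$ for $n\ge1$. A cell with vertices $x_0<\dots<x_{m+1}$
\emph{starts} at $x_0$, and $\{x_0,x_{m+1}\}$ is its \emph{top side}.
The cells are the internal nodes of a plane $(m+1)$-ary tree, whose
leaves are the $N$ edges other than the base.

\emph{Type $B$.} Again let $N=mn+1$. A centrally symmetric
$(m+2)$-angulation of the $2N$-gon has an even number of cells, so it
contains a unique diameter $\{r,r+N\}$. It is determined by
$r\in\BZ/N$ and by the dissection of the polygon $r,\dots,r+N$, which
we call its \emph{piece}. One may flip the diameter or a symmetric pair
of diagonals. This defines an $mn$-regular graph $\sB^m_n$.

\emph{Type $D$.} Let $n\ge4$, $m=1$ and $N=n$. We use the model of
\cite{FZ}, as presented in \cite[Sections 2 and 3]{HJR}. Its elements
are the centrally symmetric pairs of non-diameter arcs of the $2n$-gon,
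and the diameters, each in green and in red. Two diameters cross if
they differ both in colour and in position. All other crossings are the
geometric ones. A \emph{cluster} is a maximal set of non-crossing
elements. Clusters have $n$ elements, and joining those which share
$n-1$ of them gives an $n$-regular graph $\sD_n$.

By maximality, the diameters of a cluster are either a \emph{pair},
that is, both colours in one position, or at least two diameters of one
colour. Let $r_1<\dots<r_\ell<r_{\ell+1}=r_1+n$ be their positions, so
that $\ell=1$ for a pair. The rest of the cluster is given by arbitrary
triangulations of the \emph{pieces} $r_i,\dots,r_{i+1}$, together with
the base arcs of the non-degenerate pieces if $\ell\ge2$. Let $\sD^g_n$
and $\sD^r_n$ be the subgraphs induced on the clusters containing a
green, respectively a red, diameter.

Write $e_0,\dots,e_{N-1}$ for the unit vectors of $\BZ^N$. In types $B$
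and $D$, indices are read modulo $N$.

\begin{Definition}
We define the \emph{code} $\eta(T)\in\BZ_{\ge0}^N$ and the
\emph{height} $h(T)$ of a vertex $T$ as follows.
\begin{enumerate}
\item[(a)] For $T\in\sA^m_n$, let $\eta_v$ be the number of cells
starting at $v$. A top side $\{i,j\}$ \emph{covers} $v$ if $i<v<j$. Let
$h(T)-1$ be the largest number of top sides covering one vertex.
\item[(b)] For $T\in\sB^m_n$, take the code and the height of the
piece.
\item[(c)] For $T\in\sD^g_n$, let $\eta(T)$ be
$e_{r_1}+\dots+e_{r_\ell}$ plus the sum of the codes of the pieces. Let
$h(T)$ be $\ell$ plus the largest height of a piece.
\end{enumerate}
\end{Definition}

In all cases the entries of the code sum to $n$, and $h(T)\le2n+1$.

We need two known results. The first is the cycle lemma, see
\cite[Section 5.3]{Stanley}: if $N$ cyclically arranged integers, each
at least $-1$, have sum $-q<0$, then for exactly $q$ starting points
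all proper partial sums exceed $-q$. The second is a theorem of
Addario-Berry, Devroye and Janson \cite{ADJ}: a critical Galton--Watson
tree with finite positive offspring variance, conditioned to have $s$
vertices, has height at least $H$ with probability at most
$Ce^{-cH^2/s}$. Here $C,c>0$ depend only on the offspring law. This
applies to uniform plane $(m+1)$-ary trees.

\begin{Proposition}
\label{prop:code}
Let $\Gamma$ be one of $\sA^m_n$, $\sB^m_n$, $\sD^g_n$ with $n\ge2$.
Let $\Omega$ be its vertex set and $\pi$ the uniform measure on
$\Omega$.
\begin{enumerate}
\item[(a)] There are integers $\beta_v\ge0$ such that the code
identifies $\Omega$ with
\[
 \{\,\eta\in\BZ_{\ge0}^N \mid \eta_0+\dots+\eta_{N-1}=n,\ \
 \eta_0+\dots+\eta_v\ge\beta_v\text{ for all }v\,\}.
\]
In types $B$ and $D$ one can take all $\beta_v=0$.
\item[(b)] For $w\in\BZ_{\ge0}^N$ with sum $n-1$, put
$\Omega_w=\Omega\cap\{w+e_0,\dots,w+e_{N-1}\}$. Any $T,T'\in\Omega_w$
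are joined by a path inside $\Omega_w$ of length at most $h(T)+h(T')$.
\item[(c)] For every $\alpha>0$ there is $K$, independent of $n$, with
\[
 \pi\big(h>K\sqrt{n\log n}\,\big)+
 \pi\big(\textstyle\max_v\eta_v\ge K\log n\big)\le n^{-\alpha}.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) In type $A$, read the tree in preorder. Exactly $\eta_v$ internal
nodes come immediately before the leaf $\{v,v+1\}$, so the code records
the {\L}ukasiewicz word of the tree \cite[Section 5.3]{Stanley}. Thus
the codes are the vectors for which the sequence $(m\eta_v-1)$ has sum
$-1$ and non-negative proper partial sums. This is a condition of the
stated form.

In type $B$, the cycle lemma with $q=1$ shows that each vector with sum
$n$ is a code of type $A$ from exactly one starting point $r$.

In type $D$, the partial sums of $(\eta_v-1)$ are periodic, and for a
code they attain their minimum precisely at $r_1,\dots,r_\ell$.
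Conversely, cut any vector with sum $n$ at the points where this
minimum is attained. Subtracting $1$ from the first entry of each block
leaves a code of type $A$. This inverts the encoding.

(b) Consider first type $A$, and let $T=w+e_v$ with $v>0$. Among the
cells starting at $v$, let $c$ have the longest top side. This side is
a diagonal, and the cell $c'$ on its other side starts at some $u<v$.
Let $u=x_0<\dots<x_{2m+1}$ be the vertices of $c\cup c'$, and flip the
diagonal to $\{x_0,x_{m+1}\}$. Both new cells start at $u$, so the
result is $w+e_u$.

A top side which covers $u$ after the flip was present before it. It
does not cross $\{u,x_{2m+1}\}$, so it also covers $v$. On the other
hand, $\{u,x_{2m+1}\}$ covers $v$ but not $u$. Hence the number of top
sides covering the moving index decreases. We reach $w+e_0$ after at
most $h(T)-1$ flips, which proves (b) in type $A$.

In type $B$, call $r$ a \emph{root} if $w+e_r$ has its diameter at $r$.
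The moves above, performed in the piece, lead from $T\in\Omega_w$ to
$w+e_r$ for a root $r$ in at most $h(T)-1$ flips. The sequence
$(mw_v-1)$ has sum $-(m+1)$, and its proper partial sums from a root
are at least $-m$. So there are at most $m+1$ roots. Let
$r=x_0<\dots<x_{m+1}=r+N$ be the cell on the diameter of $w+e_r$.
Flipping the diameter to the position $x_j$, where $1\le j\le m$, gives
$w+e_{x_j}$. Thus the roots are $x_0,\dots,x_m$, and the corresponding
dissections are pairwise adjacent.

In type $D$, moves inside a piece lead from $T\in\Omega_w$ to
$w+e_{r_i}$ for some $i$, without changing the diameters. If
$\ell\ge2$, flip the green diameter at $r_i$. It is replaced by the
pair of arcs given by $\{r_{i-1},r_{i+1}\}$ if $\ell\ge3$, and by the
red diameter at $r_{i-1}$ if $\ell=2$. Two pieces merge, and the new
triangle starts at $r_{i-1}$. So the result is $w+e_{r_{i-1}}$, and
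$\ell$ has dropped by one. After at most $h(T)$ flips in total we reach
a cluster $w+e_r$ with a pair at $r$, whose piece has code $w$. By the
cycle lemma with $q=1$, this $r$ depends only on $w$.

(c) Among all vectors in $\BZ_{\ge0}^N$ with sum $n$, the proportion
with $\eta_v\ge R$, for an integer $R\ge0$, is at most
$(n/(n+N-1))^R\le(2/3)^R$. By the cycle lemma, $\Omega$ contains at
least a proportion $1/N$ of these vectors. Hence
$\pi(\max_v\eta_v\ge R)\le N^2(2/3)^R$.

Given the diameters, there are at most $n$ pieces, each uniformly
distributed with at most $n$ cells. In type $A$ we regard $T$ itself as
the only piece. The height of a piece exceeds that of its tree by at
most one. So by \cite{ADJ} some piece has height above $H$ with
probability at most $Cne^{-cH^2/n}$, for suitable $C,c>0$.

It remains to bound $\ell$ in type $D$. Counted by their edges other
than the base, pieces have the generating function
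$\tau(x)=(1-\sqrt{1-4x})/2$, and $\tau(1/4)=1/2$. So at most
$n[x^n]\tau(x)^\ell\le n4^n2^{-\ell}$ clusters have exactly $\ell$
green diameters. By (a) we have
$|\Omega|=\binom{2n-1}{n}\ge4^n/(4n+2)$, and hence
$\pi(\ell>H)=O(n^22^{-H})$. Taking $K$ large in these three estimates
proves (c).
\end{proof}

\section{Functional inequalities for flip walks}
\label{sec:inequalities}

In this section we recall how mixing times are bounded by Poincar\'e
and logarithmic Sobolev inequalities, and how these behave under
partitions.

Let $\Gamma$ be a finite connected graph with vertex set $\Omega$ and
uniform measure $\pi$. For $f:\Omega\to\mathbb{R}$ put
\[
 Q(f)=\frac1{|\Omega|}\sum_{\{T,T'\}\text{ edge}}\big(f(T)-f(T')\big)^2,
 \qquad
 \Ent(f^2)=\BE\Big[f^2\log\frac{f^2}{\BE f^2}\Big].
\]
Let $\rho(\Gamma)$ and $\lambda(\Gamma)$ be the least non-negative
constants such that
\[
 \Var f\le\rho(\Gamma)\,Q(f),\qquad \Ent(f^2)\le\lambda(\Gamma)\,Q(f)
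\]
for all $f$. For a Cartesian product of graphs, each of these constants
is the maximum of its values on the factors \cite[Lemma 3.2]{DS}.

Consider a symmetric Markov chain on $\Omega$ with non-negative
eigenvalues. Its relaxation time $\trel$ is the inverse of its spectral
gap. Its mixing time $\tmix$ is the number of steps after which it is
within $1/4$ of $\pi$ in total variation, from every starting point. If
every edge of $\Gamma$ has transition probability at least $\theta$,
then the Dirichlet form of the chain is at least $\theta Q$. Hence, by
\cite[Section 3]{DS},
\begin{equation}
\label{eq:mixing}
 \trel\le\theta^{-1}\rho(\Gamma),\qquad
 \tmix=O\big(\theta^{-1}\lambda(\Gamma)\log\log|\Omega|\big).
\end{equation}
The \emph{flip walk} on one of our regular graphs stays put with
probability $1/2$ and otherwise moves to a uniform neighbour. For it,
$\theta^{-1}$ is twice the degree.

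\begin{Lemma}
\label{lem:partition}
Let $\cP$ be a partition of $\Omega$ into classes $c$ which induce
connected subgraphs $\Gamma_c$, and let $\pi_*=\min_c\pi(c)$.
\begin{enumerate}
\item[(a)] If $\Var\BE[f\mid\cP]\le\sigma Q(f)$ for all $f$, then
$\rho(\Gamma)\le\max_c\rho(\Gamma_c)+\sigma$.
\item[(b)] We have
$\lambda(\Gamma)\le\max_c\lambda(\Gamma_c)+
\big(2+\log(1/\pi_*)\big)\rho(\Gamma)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Use the subscript $c$ for quantities computed in $\Gamma_c$. Then
$\sum_c\pi(c)Q_c(f)\le Q(f)$. Part (a) follows from
$\Var f=\sum_c\pi(c)\Var_cf+\Var\BE[f\mid\cP]$.

For (b) put $\varphi=\BE[f^2\mid\cP]^{1/2}$, so that
$\Ent(f^2)=\sum_c\pi(c)\Ent_c(f^2)+\Ent(\varphi^2)$. On a probability
space whose smallest atom has mass $\pi_*$ one has
\[
 \Ent(\varphi^2)\le\frac{\log(1/\pi_*-1)}{1-2\pi_*}\,\Var\varphi
 \le\big(2+\log(1/\pi_*)\big)\Var\varphi,
\]
where the fraction is read as $2$ if $\pi_*=1/2$ and the case of a
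single class is trivial \cite[Appendix]{DS}. Finally,
$\BE\varphi^2=\BE f^2$ and $\BE\varphi\ge|\BE f|$ give
$\Var\varphi\le\Var f\le\rho(\Gamma)Q(f)$.
\end{proof}

\section{Averages over large classes}
\label{sec:averages}

Throughout this section $\Gamma$ is as in Proposition \ref{prop:code},
and vertices are identified with their codes. Our aim is the following
estimate, which supplies the hypothesis of Lemma
\ref{lem:partition}\,(a).

\begin{Theorem}
\label{thm:averages}
For every $\alpha>0$ there is $C=C(m,\alpha)$ with the following
property. If all classes of a partition $\cP$ of $\Omega$ have
probability at least $n^{-\alpha}$, then for all $f$,
\[
 \Var\BE[f\mid\cP]\le Cn^{3/2}(\log n)^{7/2}\,Q(f).
\]
\end{Theorem}

The proof reveals the code one entry at a time and needs two lemmas.
Let $0\le t<N$, and let $\xi=(\eta_0,\dots,\eta_{t-1})$ be a prefix of
positive probability $\pi(\xi)$. Write $p_\xi(j)$ for the conditional
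probability that $\eta_t=j$. If this is positive, write $\pi_{\xi,j}$
for $\pi$ conditioned on $\xi$ and on $\eta_t=j$. By a log-concave
sequence we always mean one whose support is an interval.

\begin{Lemma}
\label{lem:coupling}
\begin{enumerate}
\item[(a)] The sequence $p_\xi$ is log-concave.
\item[(b)] If $p_\xi(j)$ and $p_\xi(j+1)$ are positive, then there is a
coupling $\kappa_{\xi,j}$ of $\eta\sim\pi_{\xi,j}$ and
$\eta'\sim\pi_{\xi,j+1}$ under which $\eta'=\eta+e_t-e_s$ for some
random $s>t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $S_v=\eta_0+\dots+\eta_v$ and $S_{-1}=0$. Define functions on $\BZ$
by
\[
 F_N(x)=\mathbf 1_{x=n},\qquad
 U_v(y)=\mathbf 1_{y\ge\beta_v}F_{v+1}(y),\qquad
 F_v(x)=\sum_{y\ge x}U_v(y).
\]
Truncation preserves log-concavity. So does taking tail sums, which is
convolution with the indicator of a half-line. Hence all $U_v$ and
$F_v$ are log-concave. By Proposition \ref{prop:code}\,(a), $(S_v)$ is
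a Markov chain: given $S_{v-1}=x$, it takes the value $S_v=y\ge x$ with
probability $U_v(y)/F_v(x)$. This proves (a).

For (b) we run two copies of this chain, starting with $S'_t=S_t+1$.
Suppose that $S_{v-1}=x$ and $S'_{v-1}=x+1$. For $y\ge x+1$ we have
\[
 \frac{F_v(y)}{F_v(x)}\le\frac{F_v(y)}{F_v(x+1)}
 \le\frac{F_v(y-1)}{F_v(x)},
\]
because $F_v$ is non-increasing and log-concave. These three numbers
are the conditional probabilities of $S_v\ge y$, of $S'_v\ge y$ and of
$S_v+1\ge y$. So the quantile coupling gives $S_v\le S'_v\le S_v+1$.
Once the copies meet, we let them move together. Both end at $n$, so
they meet for the first time at some $s>t$, and then
$\eta'=\eta+e_t-e_s$.
\end{proof}

Consider tuples $\omega=(t,\xi,a,b,j,\eta,\eta')$, where $a\le j<b$,
both $a$ and $b$ lie in the support of $p_\xi$, and $(\eta,\eta')$ lies
in the support of $\kappa_{\xi,j}$. Define a measure and a weight on
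them by
\[
 \nu(\omega)=\pi(\xi)\,p_\xi(a)\,p_\xi(b)\,\kappa_{\xi,j}(\eta,\eta'),
 \qquad W(\omega)=(b+1)^2\big(h(\eta)+h(\eta')\big).
\]
For a function $g$ on $\Omega$, let $g_{\xi,j}$ be its mean under
$\pi_{\xi,j}$, and put $G(\omega)=g_{\xi,b}-g_{\xi,a}$.

\begin{Lemma}
\label{lem:bilinear}
\begin{enumerate}
\item[(a)] We have $\sum_\omega\nu\,G^2/(b-a)=\Var g$.
\item[(b)] Fix $t$, $b$ and $\zeta\in\Omega$. The tuples with these
values of $t,b$ and with $\eta'=\zeta$ have total mass at most
$1/|\Omega|$. The same holds with $\eta$ in place of $\eta'$.
\item[(c)] For all $f$ and $g$ we have
$\Cov(f,g)^2\le N\,Q(f)\sum_\omega\nu\,G^2W$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Martingale increments are orthogonal, so
\begin{equation}
\label{eq:martingale}
 \Cov(f,g)=\sum_{t,\xi}\pi(\xi)\sum_{a<b}p_\xi(a)p_\xi(b)
 (f_{\xi,b}-f_{\xi,a})(g_{\xi,b}-g_{\xi,a}).
\end{equation}
Take $f=g$ and note that there are $b-a$ choices for $j$.

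(b) The conditions determine $\xi$ and $j=\zeta_t-1$. Log-concavity
gives
\[
 p_\xi(a)p_\xi(b)\le p_\xi(j+1)\,p_\xi(a+b-j-1)\qquad(a\le j<b).
\]
Summing over $a$, we find that the mass is at most
$\pi(\xi)p_\xi(j+1)\pi_{\xi,j+1}(\zeta)=1/|\Omega|$. For $\eta$ use
$p_\xi(a)p_\xi(b)\le p_\xi(j)\,p_\xi(a+b-j)$ in the same way.

(c) In \eqref{eq:martingale}, write $f_{\xi,b}-f_{\xi,a}$ as the sum of
the differences $f_{\xi,j+1}-f_{\xi,j}$, and express each of these by
the coupling $\kappa_{\xi,j}$. This gives
\[
 \Cov(f,g)=\sum_\omega\nu\,\big(f(\eta')-f(\eta)\big)\,G.
\]
By the Cauchy--Schwarz inequality it suffices to show that
\begin{equation}
\label{eq:energy}
 \sum_\omega\nu\,\frac{(f(\eta')-f(\eta))^2}{W}\le N\,Q(f).
\end{equation}
Let $q_w$ be the sum of $(f(T)-f(T'))^2$ over the edges inside
$\Omega_w$. Such an edge determines $w$ as the entrywise minimum of its
two codes. Hence $\sum_wq_w\le|\Omega|\,Q(f)$.

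By Lemma \ref{lem:coupling}\,(b), both $\eta$ and $\eta'$ lie in
$\Omega_w$ for $w=\eta'-e_t$. Proposition \ref{prop:code}\,(b) and the
Cauchy--Schwarz inequality along a shortest path give
\[
 \big(f(\eta')-f(\eta)\big)^2\le\big(h(\eta)+h(\eta')\big)\,q_w .
\]
The pair $(t,w)$ determines $\eta'$. So by (b) the left hand side of
\eqref{eq:energy} is at most
\[
 \sum_{t=0}^{N-1}\sum_w\sum_{b\ge1}\frac{q_w}{(b+1)^2\,|\Omega|}
 \le N\,Q(f). \qedhere
\]
\end{proof}

Polynomial mixing already follows from this lemma.

\begin{Corollary}
\label{cor:crude}
We have $\rho(\Gamma)\le Nn(n+1)^2(4n+2)$.
\end{Corollary}

\begin{proof}
Take $g=f$ in Lemma \ref{lem:bilinear}\,(c). Then use part (a), together
with $b-a\le n$ and $W\le(n+1)^2(4n+2)$.
\end{proof}

For class averages the worst case of $W$ can be replaced by its typical
size.

\begin{proof}[Proof of Theorem \ref{thm:averages}]
Let $g=\BE[f\mid\cP]-\BE f$. Then $\Cov(f,g)=\Var g$. Since $g$ has
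mean zero and is constant on classes, $\max g^2\le n^\alpha\Var g$.

Choose $K$ by Proposition \ref{prop:code}\,(c) for the exponent
$\alpha+5$, and put $H=K\sqrt{n\log n}$ and $R=K\log n$. Call a tuple
\emph{good} if $b<R$ and $h(\eta),h(\eta')\le H$. By Lemma
\ref{lem:bilinear}\,(a),
\[
 \sum_{\omega\text{ good}}\nu\,G^2W\le2HR(R+1)^2\Var g .
\]

By Lemma \ref{lem:bilinear}\,(b), and since $1\le b\le n$, the tuples
with $h(\eta)>H$ or $h(\eta')>H$ have mass at most $2Nn\,\pi(h>H)$. The
tuples with $b\ge R$ have mass at most
\[
 n\sum_t\pi(\eta_t\ge R)\le Nn\,\pi\big(\textstyle\max_v\eta_v\ge R\big),
\]
directly from the definition of $\nu$. As $N=O(n)$, the tuples which
are not good have mass $O(n^{-\alpha-3})$. On them $W=O(n^3)$ and
$G^2\le4n^\alpha\Var g$, so they contribute $O(\Var g)$.

Altogether $\sum_\omega\nu\,G^2W=O\big(n^{1/2}(\log n)^{7/2}\Var g\big)$.
Lemma \ref{lem:bilinear}\,(c) now gives
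\[
 (\Var g)^2=O\big(n^{3/2}(\log n)^{7/2}\,Q(f)\Var g\big),
\]
which is the claim.
\end{proof}

\section{Mixing times via central regions}
\label{sec:mixing}

In this section we partition each flip graph according to a central
region. Every class will be a product of graphs of type $A$ and will
have probability at least $n^{-\alpha}$ for a constant $\alpha$. This
leads to the following result.

\begin{Proposition}
\label{prop:constants}
If $\Gamma$ is one of $\sA^m_n$, $\sB^m_n$, $\sD_n$, then
\[
 \rho(\Gamma)=O\big(n^{3/2}(\log n)^{7/2}\big),\qquad
 \lambda(\Gamma)=O\big(n^{3/2}(\log n)^{9/2}\big).
\]
\end{Proposition}

We prove it for each type in turn. By Stirling's formula, there is
$\gamma=\gamma(m)$ such that
\begin{equation}
\label{eq:fuss}
 |\sA^m_j|=\frac1{mj+1}\binom{(m+1)j}{j}\asymp\gamma^j(j+1)^{-3/2},
\end{equation}
and $\gamma(1)=4$.

\subsection{Dissections of type $A$.}
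Let $n\ge2$. The \emph{weight} of a cell is the number of cells in the
polygon cut off by its top side, the cell itself included. The cells of
weight greater than $n/2$ form a path starting at the base edge. We
call the last of them the \emph{central cell}. Its removal leaves $m+2$
possibly degenerate polygons, with $n_1,\dots,n_{m+2}\le n/2$ cells and
$\sum_in_i=n-1$.

Whether a cell is central depends only on its vertices. So the class of
dissections with a given central cell consists of all dissections
containing that cell, and it induces the graph
\[
 \sA^m_{n_1}\times\dots\times\sA^m_{n_{m+2}} .
\]
By \eqref{eq:fuss}, its probability is at least a constant times
$n^{-3(m+2)/2}$.

Put $\rho_n=\max_{j\le n}\rho(\sA^m_j)$ and
$\lambda_n=\max_{j\le n}\lambda(\sA^m_j)$, so that
$\rho_1=\lambda_1=0$. Theorem \ref{thm:averages} and Lemma
\ref{lem:partition} give
\[
 \rho_n\le\rho_{\lfloor n/2\rfloor}+Cn^{3/2}(\log n)^{7/2},\qquad
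 \lambda_n\le\lambda_{\lfloor n/2\rfloor}+C\rho_n\log n .
\]
Summing the two geometric series proves Proposition
\ref{prop:constants} in type $A$.

\subsection{Dissections of type $B$.}
Here the central region is the diameter. There are $N$ classes, each
has probability $1/N$, and each induces a copy of $\sA^m_n$. The
proposition follows from Theorem \ref{thm:averages}, Lemma
\ref{lem:partition} and the bounds in type $A$.

\subsection{Clusters of type $D$.}
There are exponentially many possible sets of diameters, so we record
only a part of the central region. As in the proof of
\cite[Proposition 5.4]{HJR}, we single out the piece containing a
distinguished edge, say $\{0,1\}$ modulo $n$. The class of a cluster is
given by the two ends $r$ and $r+a$ of this piece and, if $a<n$, by the
colour of the diameters.

If $a=n$, the diameters form a pair and the class induces
$\sA^1_{n-1}$. If $a<n$, regard the centre of the $2n$-gon as an extra
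vertex and diameters of the given colour as arcs to it. A cluster in
the class is then a triangulation of the piece together with a
triangulation of the polygon formed by $r+a,\dots,r+n$ and the centre.
So the class induces $\sA^1_{a-1}\times\sA^1_{n-a}$.

By \eqref{eq:fuss}, each class has at least a constant times
$4^nn^{-3}$ elements, while $|\sD_n|\le2\binom{2n-1}{n}\le4^n$.
Moreover, $\sD^g_n$ is a union of classes. Theorem \ref{thm:averages}
and Lemma \ref{lem:partition}\,(a) therefore give
\[
 \rho(\sD^r_n)=\rho(\sD^g_n)=O\big(n^{3/2}(\log n)^{7/2}\big).
\]

It remains to combine the two colours. The set $I=\sD^g_n\cap\sD^r_n$
of clusters with a pair has $n|\sA^1_{n-1}|=\binom{2n-2}{n-1}$
elements, which is at least half of $|\sD^g_n|$. Let $V$ be $\sD^g_n$
or $\sD^r_n$, and let $f_V$ and $f_I$ be the means of $f$ over $V$ and
over $I$. Jensen's inequality gives $(f_I-f_V)^2\le2\Var_Vf$. Hence
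\[
 \sum_{T\in V}\big(f(T)-f_I\big)^2\le3|V|\Var_Vf
 \le3\rho(V)\,|\sD_n|\,Q(f),
\]
where $Q$ refers to $\sD_n$. Adding the two colours yields
$\rho(\sD_n)\le6\rho(\sD^g_n)$. Lemma \ref{lem:partition}\,(b), applied
to the partition of $\sD_n$ above, now gives the bound on
$\lambda(\sD_n)$. This finishes the proof of Proposition
\ref{prop:constants}.

\subsection{The mixing times.}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:BD}]
For fixed $m$, all three graphs have degree $O(n)$ and satisfy
$\log\log|\Omega|=O(\log n)$. So \eqref{eq:main} follows from
Proposition \ref{prop:constants} and \eqref{eq:mixing}. The last
assertion of Theorem \ref{thm:A} follows from Corollary
\ref{cor:crude} and \eqref{eq:mixing}, with $N=mn+1$ and
$\theta^{-1}=2m(n-1)$.
\end{proof}

We end with the application announced in the introduction. The
\emph{flip chain} on non-crossing spanning trees deletes a uniformly
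chosen edge. It then inserts an edge chosen uniformly among those which
give a non-crossing spanning tree again.

\begin{Corollary}
\label{cor:trees}
The flip chain on the non-crossing spanning trees of $n+1$ points in
convex position has mixing time $O\big(n^{9/2}(\log n)^{11/2}\big)$.
\end{Corollary}

\begin{proof}
Take a quadrangulation of the $(2n+2)$-gon and join the two even
vertices of each cell. This is the standard bijection from $\sA^2_n$ to
the non-crossing spanning trees on the even vertices. A flip takes
place in a hexagon with three even vertices $x,y,z$, and it turns tree
edges $xy,xz$ into $xy,yz$. So every edge of $\sA^2_n$ is a move of the
flip chain, with probability at least $n^{-3}$. The chain is symmetric.
Its eigenvalues are non-negative, because it iThe chain is symmetric.
Its eigenvalues are non-negative, because it is a down-up walk. Now apply
\eqref{eq:mixing} and Proposition \ref{prop:constants}.
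\end{proof}

\end{document}
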